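\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{MM}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\forr}{forr}
\DeclareMathOperator{\sgn}{sgn}

\title{Hidden $\M$-subspaces of bent functions and the query complexity of extremal Forrelation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

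\begin{abstract}
In the extremal Forrelation problem, one has oracle access to a bent function on $\F_2^n$ and to either its dual or the complement of its dual, and has to decide which. One exact quantum query suffices. Girish and Servedio proved that about $2^{n/4}$ classical queries are necessary, and conjectured that about $2^{n/2}$ are. We prove this conjecture for non-adaptive algorithms, with the exact order $\Theta(2^{n/2})$. For adaptive algorithms, we determine the complexity on the completed Maiorana-McFarland class $\cM^\#$, which contains the hard instances used so far: it lies between $\Omega(2^{3n/8})$ and $O(n^22^{3n/8})$. The same two bounds hold for testing membership in $\cM^\#$, where the known lower bound was $\Omega(2^{n/4})$. The upper bounds come from detecting an \textit{$\M$-subspace}, that is, a subspace on which all second-order derivatives vanish. By concatenating Maiorana-McFarland functions with independent $\M$-subspaces, we then pass the limit of $\cM^\#$ and show that adaptive algorithms need $\Omega(2^{(2/5-\eps)n})$ queries, for every $\eps>0$. The adaptive conjecture itself, with exponent $1/2$, remains open.\\[1mm]
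\textbf{Keywords.} Bent function, Maiorana-McFarland class, $\M$-subspace, Concatenation, Forrelation, Query complexity, Property testing.
\end{abstract}

\section{Introduction}

Bent functions, defined by Rothaus~\cite{Rot}, are the Boolean functions with a flat Walsh spectrum. The signs of this spectrum form a second bent function, the dual. This duality is closely tied to the Forrelation problem of Aaronson~\cite{Aar}, which asks to estimate
\[
\forr(f,g)=2^{-3n/2}\sum_{z,w\in\F_2^n}(-1)^{f(z)+z\cdot w+g(w)}
\]
from queries to $f$ and $g$. A quantum algorithm can distinguish large from small values with one query and bounded error, whereas a classical one needs $2^{n/2}$ queries, up to a power of $n$~\cite{AA,BS}. The hard instances behind these bounds are rounded Gaussian vectors, and their Forrelation stays away from $\pm1$.

Girish and Servedio~\cite{GS} studied the \textit{extremal} problem, in which $\forr(f,g)=\pm1$ is promised. Here the quantum algorithm never errs. The promise forces $f$ to be bent, so a classical lower bound requires bent functions that look random. Using Maiorana-McFarland functions in random coordinates, they proved the lower bound $\widetilde\Omega(2^{n/4})$, and they conjectured $\widetilde\Omega(2^{n/2})$; the tilde hides powers of $n$. The fourth root of the oracle size already appears in an earlier separation between one exact quantum query and randomized algorithms~\cite{BCW}. Canonne, Chen and Mestre~\cite{CCM} used more general functions, still in the completed Maiorana-McFarland class $\cM^\#$, to obtain the bound $2^{(1/2-o(1))n}$ for non-adaptive algorithms. As far as we know, the adaptive exponent $1/4$ has not been improved. A similar gap occurs in property testing. Grigorescu, Wimmer and Xie~\cite{GWX} showed that testing membership in $\cM^\#$ takes $\Omega(2^{n/4})$ queries, while learning the function takes $O(n2^{n/2})$.

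By a criterion of Dillon~\cite{Dillon}, a bent function lies in $\cM^\#$ exactly when its second-order derivatives vanish on a subspace of dimension $n/2$. Pasalic, Polujan, Kudin and Zhang~\cite{PPKZ} analyzed such $\M$-subspaces and turned them into a design tool. They showed that a large $\M$-subspace of a concatenation induces a common $\M$-subspace of the pieces. Hence one can leave $\cM^\#$ by concatenating functions from $\cM^\#$ whose $\M$-subspaces do not fit together.

In this article, we apply this idea to query complexity. We show that an $\M$-subspace of dimension $n/2$ can be found with far fewer than $2^{n/2}$ queries, and that concatenating pieces with independent $\M$-subspaces hides the structure for longer. We obtain the following results.
\begin{enumerate}[1)]
\item The non-adaptive complexity of extremal Forrelation is $\Theta(2^{n/2})$ (Theorem~\ref{th:nonadaptive}).
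\item The adaptive complexity of extremal Forrelation on $\cM^\#$, and the complexity of testing $\cM^\#$, are both $2^{3n/8}$ up to a factor $O(n^2)$ (Theorem~\ref{th:MM}). In particular, no family of instances from $\cM^\#$ can prove the adaptive conjecture.
\item The adaptive complexity of extremal Forrelation is $\Omega(2^{(2/5-\eps)n})$ for every $\eps>0$ (Theorem~\ref{th:main}).
\end{enumerate}
The first two statements settle the respective problems. The third improves the exponent $1/4$, but falls short of the conjectured $1/2$.

The paper proceeds as follows. Subsection~\ref{sub:pre} fixes the notation, and Subsection~\ref{sub:conc} introduces the random concatenations used throughout. In Section~\ref{sec:alg}, we give the algorithms for $\cM^\#$. In Section~\ref{sec:random}, we prove that a random concatenation, together with its dual, cannot be told from a pair of random functions with few queries. In Section~\ref{sec:lower}, we derive the adaptive lower bounds, first inside and then outside $\cM^\#$. Section~\ref{sec:nonadaptive} treats non-adaptive algorithms, and Section~\ref{sec:concl} lists open problems.

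\subsection{Preliminaries}\label{sub:pre}

Throughout, $n=2m$ is large, and Boolean functions take values in $\F_2$. A function $f$ on $\F_2^n$ is \textit{bent}, with \textit{dual} $f^*$, if
\[
\sum_{z\in\F_2^n}(-1)^{f(z)+w\cdot z}=2^m(-1)^{f^*(w)}\quad\text{for all }w\in\F_2^n.
\]
Then $f^*$ is bent and $f^{**}=f$. For $A\in GL(n,2)$ we have $(f\circ A)^*=f^*\circ A^{-T}$. By Parseval's identity and the Cauchy-Schwarz inequality, $\forr(f,g)=(-1)^s$ holds if and only if $f$ is bent and $g=f^*+s$. Thus \textit{extremal Forrelation} is the problem of finding $s\in\F_2$ from queries to a bent function $f$ and to $g=f^*+s$.

Algorithms are classical and randomized, may err with probability $1/3$, and are charged only for queries. They are \textit{non-adaptive} if all queries are chosen in advance. The distance between two functions is the fraction of inputs on which they differ. A \textit{$\gamma$-tester} for a class accepts its members and rejects the functions at distance at least $\gamma$ from the class.

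The class $\cM$ consists of the bent functions $x\cdot\pi(y)+h(y)$, where $x,y\in\F_2^m$, $\pi$ is a permutation and $h$ is arbitrary~\cite{McF}. Its closure under affine changes of variables and addition of affine functions is $\cM^\#$. Write $D_af(z)=f(z)+f(z+a)$. Following~\cite{PP}, a subspace $V$ is an \textit{$\M$-subspace} of $f$ if $D_aD_bf=0$ for all $a,b\in V$. Equivalently, $f$ is affine on every coset of $V$.

\begin{lemma}\cite{Dillon}
A bent function on $\F_2^n$ lies in $\cM^\#$ if and only if it has an $\M$-subspace of dimension $m$.
\end{lemma}

We need a quantitative version of this notion. Let $\dim V=m$. A \textit{$V$-plane} is a coset of a two-dimensional subspace of $V$. The \textit{defect} $\delta_f(V)$ is the fraction of $V$-planes on which $f$ sums to $1$. Put
\[
c(z,w)=2^{-m}\sum_{z'\in z+V}(-1)^{f(z')+w\cdot z'}.
\]
The number $|c(z,w)|$ depends only on $z+V$ and $w+V^\perp$. We call the coset $z+V$ \textit{sharp}, with \textit{slope} $w+V^\perp$, if $|c(z,w)|\ge0.9$. The first part of the next lemma is the usual Fourier analysis of the linearity test of~\cite{BLR}.

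\begin{lemma}\label{lem:local}
Let $f$ be a Boolean function on $\F_2^n$ and let $\dim V=m$.
\begin{enumerate}[1.]
\item The function $f$ is within distance $\delta_f(V)$ of a function that is affine on every coset of $V$. At most a fraction $20\delta_f(V)$ of the cosets are not sharp.
\item If $f$ is bent, then
\begin{equation}\label{eq:poisson}
c(z,w)=2^{-m}\sum_{t\in V^\perp}(-1)^{f^*(w+t)+t\cdot z},
\end{equation}
and $\sum_{z\bmod V}c(z,w)^2=1$ for every $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{1.} Let $\mu(z)=\max_w|c(z,w)|$. With $w$ running modulo $V^\perp$, we have $\sum_wc(z,w)^2=1$. Therefore
\[
\mu(z)\ge\mu(z)^2\ge\sum_wc(z,w)^4=\E_{z'\in z+V,\ a,b\in V}\,(-1)^{D_aD_bf(z')}.
\]
Averaging over $z$ gives $\E(1-\mu)\le2\delta_f(V)$. On $z+V$, the distance from $f$ to the nearest affine function is $(1-\mu(z))/2$. This gives the first claim, and Markov's inequality gives the second.

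\emph{2.} Substituting $(-1)^{f(z')}=2^{-m}\sum_{w'}(-1)^{f^*(w')+w'\cdot z'}$ gives~\eqref{eq:poisson}. The last claim is Parseval's identity on $V^\perp$.
\end{proof}

\subsection{Random concatenations and their duals}\label{sub:conc}

For $k\ge1$, a \textit{random block} on $\F_2^{2k}$ is a function $b=b_0\circ M$, where $b_0(x,y)=x\cdot\pi(y)+h(y)$ and the permutation $\pi$ of $\F_2^k$, the function $h$ and the matrix $M\in GL(2k,2)$ are uniform and independent. Since $b_0^*(u,v)=v\cdot\pi^{-1}(u)+h(\pi^{-1}(u))$, the dual $b^*$ is again distributed as a random block. For $k=0$, a random block is a uniform constant, and $b^*=b$.

\begin{defi}\label{def:D}
Let $m=j+k$ and $K=2^j$. Choose independently a uniform permutation $\pi$ of $\F_2^j$, random blocks $b_y$ on $\F_2^{2k}$ for $y\in\F_2^j$, and a uniform $A\in GL(n,2)$. Put
\[
F(x,y,p)=x\cdot\pi(y)+b_y(p),\qquad x,y\in\F_2^j,\ p\in\F_2^{2k}.
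\]
We denote by $\cD_{j,k}$ the distribution of $f=F\circ A$.
\end{defi}

The function $F$ is a concatenation of $K$ pieces, of a well-known type~\cite{Car04}. Summing first over $x$ shows that it is bent, with
\begin{equation}\label{eq:dual}
F^*(u,v,r)=v\cdot\pi^{-1}(u)+b^*_{\pi^{-1}(u)}(r).
\end{equation}
For $k=0$ we obtain functions in $\cM^\#$. For $k>0$ every block has its own $\M$-subspace, chosen independently of the others.

Given $A$, we write a query $z$ to $f$ as $Az=(x,y,p)$ and say that it lies in the \textit{cell} $y$. Two distinct queries to $f$ are \textit{twins} if they have the same $y$ and the same $p$. Similarly, a query $w$ to $g$ with $A^{-T}w=(u,v,r)$ lies in the cell $u$, and twins have the same $u$ and $r$. The cells of $f$ and the cells of $g$ are regarded as different objects. They are paired by $\pi$.

\section{Algorithms for functions with an $\M$-subspace of dimension $n/2$}\label{sec:alg}

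In this section, we show that all subspaces of dimension $m$ can be tested at once. A flat of dimension $m+2$ contains $2^m$ disjoint $V$-planes, whatever $V$ is, and a sparse random subset of the flat still contains one of them.

\begin{prop}\label{prop:list}
Let $0<\theta<1$. With $O(\theta^{-1}n^22^{3n/8})$ expected queries to any Boolean function $f$, one can produce a list of $m$-dimensional subspaces with the following properties. It contains every $\M$-subspace of dimension $m$, and with probability at least $1-2^{-n}$ it contains no $V$ with $\delta_f(V)>\theta$.
\end{prop}
\begin{proof}
In one round, choose a uniform flat of dimension $m+2$, and query each of its points independently with probability $2^{-m/4}$. The expected number of queries is $4\cdot2^{3n/8}$. Discard $V$ if the sample contains a $V$-plane on which $f$ sums to $1$. An $\M$-subspace is never discarded.

Fix $V$. The direction of the flat meets $V$ in dimension at least $2$, so the flat is a disjoint union of $2^m$ $V$-planes. Hence the sample contains a $V$-plane with probability at least $1-(1-2^{-m})^{2^m}\ge1/2$. In this case, pick one of the sampled $V$-planes uniformly. Its distribution is invariant under the affine permutations whose linear part preserves $V$. These act transitively on the $V$-planes, so the chosen plane is uniform. Thus a round discards $V$ with probability at least $\delta_f(V)/2$.

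Perform $\lceil2(n^2+n)/\theta\rceil$ independent rounds and list the surviving subspaces. Since there are at most $2^{n^2}$ subspaces, the union bound finishes the proof.
\end{proof}

\begin{theo}\label{th:upper}
The following can be done with $O(n^22^{3n/8})$ queries.
\begin{enumerate}[1.]
\item Solving extremal Forrelation under the additional promise $f\in\cM^\#$.
\item $\gamma$-testing the class $\cM^\#$, for any fixed $0<\gamma<1/2$.
\end{enumerate}
\end{theo}
\begin{proof}
We give algorithms with this expected cost and error at most $0.2$. Aborting at ten times the expected cost then gives the claim. Note that, by Hoeffding's inequality, $O(n)$ random queries in a coset $z+V$ estimate all the numbers $c(z,w)$ within $0.05$, with probability at least $1-2^{-n}$.

\emph{1.} Apply Proposition~\ref{prop:list} with $\theta=1/200$, and take any $V$ from the list, which is non-empty. Suppose that $\delta_f(V)\le\theta$. By Lemma~\ref{lem:local}, a uniform coset $z+V$ is sharp with probability at least $0.9$. Then the largest estimate yields a vector $w$ with $|c(z,w)|\ge0.8$, together with the sign of $c(z,w)$. By~\eqref{eq:poisson}, the average of $(-1)^{g(w+t)+t\cdot z}$ over $t\in V^\perp$ is $(-1)^sc(z,w)$. A constant number of queries to $g$ determines its sign, and hence $s$, with probability $0.99$.

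\emph{2.} Apply Proposition~\ref{prop:list} with $\theta=\gamma/50$. Reject if the list is empty, and otherwise take any $V$ from it. Select each coset of $V$ independently with probability $4/\sqrt{\gamma2^m}$, and estimate $c$ on the selected cosets. This takes $O(n2^{n/4})$ expected queries, and all estimates are accurate with probability $1-o(1)$. Reject if, for some $w$, two selected cosets both have an estimate of absolute value at least $0.85$. Otherwise accept.

If $f\in\cM^\#$, then the list is non-empty. Accurate estimates do not cause a rejection, by Lemma~\ref{lem:local} and $2\cdot0.8^2>1$.

Now let $f$ have distance at least $\gamma$ from $\cM^\#$, and let $\delta_f(V)\le\theta$. Let $\nu$ be the number of sharp cosets minus the number of their distinct slopes. For each slope that occurs, keep one sharp coset and replace $f$ there by the nearest affine function. On the other cosets, replace $f$ by affine functions with distinct unused slopes. The result lies in $\cM^\#$, so $\gamma\le21\theta+\nu2^{-m}$ by Lemma~\ref{lem:local}. Hence $\nu\ge\gamma2^m/2$, and there are at least $\gamma2^m/4$ disjoint pairs of sharp cosets with equal slopes. One of these pairs is selected with probability at least $1-e^{-4}$, and then accurate estimates cause a rejection.
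\end{proof}

\section{Concatenations that look random to adaptive algorithms}\label{sec:random}

In this section, we compare the pair $(f,f^*+s)$, where $f\sim\cD_{j,k}$, with two independent uniform functions. The proof has three ingredients. The hidden matrix $A$ leaves only a few queries in each cell. A few values of a block are almost unbiased. Finally, the average over the hidden permutation $\pi$ is a permanent, which we bound from below.

Fix $0<\eps\le1/4$ and put $L=2^{\lceil1/\eps\rceil}$. Implied constants may depend on $\eps$. We repeatedly use the following fact. If $t_1,\dots,t_d\in\F_2^n$ are linearly independent, $W_1\subseteq\dots\subseteq W_d$ are subspaces and $A\in GL(n,2)$ is uniform, then
\begin{equation}\label{eq:GL}
\Pr[At_i\in W_i\text{ for all }i]\le\prod_{i=1}^d\frac{|W_i|}{2^n}.
\end{equation}
Indeed, given that the earlier conditions hold, the $i$-th one has probability $(|W_i|-2^{i-1})/(2^n-2^{i-1})$.

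\subsection{Blocks and cells}

\begin{lemma}\label{lem:bias}
Let $b$ be a random block on $\F_2^{2k}$, and let $P\subseteq\F_2^{2k}$ with $1\le|P|\le L$. Then $\bigl|\E(-1)^{\sum_{p\in P}b(p)}\bigr|$ is at most $2L^44^{-k}$ if $k\ge1$, and is $0$ if $k=0$.
\end{lemma}
\begin{proof}
The case $k=0$ is clear. Let $k\ge1$ and write $Mp=(x_p,y_p)$. The average over $h$ vanishes unless every value of $y_p$ is taken an even number of times. Consider the set of differences $p+p'$ with $p\ne p'$ and $y_p=y_{p'}$. By~\eqref{eq:GL}, it is non-empty with probability at most $L^22^{-k}$, and it has two or more elements with probability at most $L^44^{-k}$.

It remains to consider the matrices $M$ for which this set is $\{t\}$ and the average over $h$ does not vanish. Then $P$ splits into $d\le L/2$ pairs with difference $t$ and with distinct values $y_1,\dots,y_d$. Moreover $Mt=(\xi,0)$ with $\xi\ne0$, and $\sum_{p\in P}b(p)=\xi\cdot(\pi(y_1)+\dots+\pi(y_d))$. The tuple $(\pi(y_i))_i$ is within total variation distance $d^22^{-k}$ of a tuple of independent uniform vectors. So the average over $\pi$ has absolute value at most $L^22^{-k}$, and the lemma follows.
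\end{proof}

We call a set of queries to one oracle \textit{scattered} if every cell contains at most $L$ of them, and no cell contains two disjoint pairs of twins. Subsets of scattered sets are scattered.

\begin{lemma}\label{lem:scattered}
Let $Q$ be a fixed set of at most $q\le K^{1-\eps}$ queries to one oracle, and put $\Delta=q^2K^{-3/2}4^{-k}$. For uniform $A$, the set $Q$ fails to be scattered with probability at most $K^{-\eps}+\Delta+\Delta^2$.
\end{lemma}
\begin{proof}
Since $A^{-T}$ is uniform too, it suffices to treat $f$. Let $W_1=\{y=0,\,p=0\}$ and $W_2=\{y=0\}$. These subspaces have densities $K^{-1}4^{-k}$ and $K^{-1}$.

Put $d=\lceil1/\eps\rceil$. A cell with more than $L$ queries contains $d+1$ affinely independent ones. By~\eqref{eq:GL}, this happens with probability at most $q^{d+1}K^{-d}\le K^{-\eps}$.

Now consider two disjoint pairs $\{z,z+t\}$ and $\{z',z'+t'\}$ in $Q$. They are pairs of twins in one cell when $At,At'\in W_1$ and $A(z+z')\in W_2$. If $t\neq t'$, then $t,t',z+z'$ are linearly independent. By~\eqref{eq:GL}, all such configurations together have probability at most $q^4(K^{-1}4^{-k})^2K^{-1}=\Delta^2$.

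For $t=t'$, we group the configurations by $t$. Let $\nu(t)$ be the number of pairs in $Q$ with difference $t\ne0$. We have $At\in W_1$ with probability at most $K^{-1}4^{-k}$. Given this, two of the $\nu(t)$ pairs share a cell with probability at most $\min\{1,\nu(t)^2/K\}\le\nu(t)/\sqrt K$. Since $\sum_t\nu(t)\le q^2$, the total is at most $\Delta$.
\end{proof}

\subsection{A lower bound for permanents}

We use two classical theorems. A doubly stochastic $K\times K$ matrix has permanent at least $K!/K^K$~\cite{Ego,Fal}. A matrix with positive entries can be made doubly stochastic by multiplying its rows and columns by positive numbers~\cite{Sin}. Combining the two is a standard way of estimating permanents, see~\cite{LSW}.

\begin{lemma}\label{lem:per}
Let $H\ge1$ and $0<\eta\le1/6$. Let $\Lambda$ be a $K\times K$ matrix with entries in $[0,H]$, all of whose row and column sums lie between $K(1-\eta)$ and $K(1+\eta)$. Assume that there are a set $R$ of rows and a set $C$ of columns, each of size at most $K/(4H)$, such that $\Lambda_{yu}=1$ whenever $y\notin R$ and $u\notin C$. Then
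\[
\frac{\per\Lambda}{K!}\ge\exp(\sigma-42K\eta^2),\qquad\text{where }\ \sigma=\frac1K\sum_{y,u}(\Lambda_{yu}-1).
\]
\end{lemma}
\begin{proof}
Let $B$ be a non-negative matrix with all row and column sums equal to $K$, which vanishes wherever $\Lambda$ does. We claim that
\begin{equation}\label{eq:scaling}
\frac{\per\Lambda}{K!}\ge\exp\Bigl(\frac1K\sum_{B_{yu}>0}B_{yu}\ln\frac{\Lambda_{yu}}{B_{yu}}\Bigr).
\end{equation}
By continuity, we may assume for this claim that $\Lambda$ is positive. Write $\Lambda_{yu}=a_ya'_uS_{yu}$, where $S/K$ is doubly stochastic. Then $\per\Lambda/K!\ge\prod_ya_y\prod_ua'_u$. The exponent in~\eqref{eq:scaling} equals
\[
\sum_y\ln a_y+\sum_u\ln a'_u+\frac1K\sum_{B_{yu}>0}B_{yu}\ln\frac{S_{yu}}{B_{yu}}.
\]
The last sum is at most $\sum(S_{yu}-B_{yu})\le0$, because $\ln t\le t-1$. This proves the claim.

We now construct $B$ in the form $B_{yu}=\Lambda_{yu}(1-\theta_{yu})$ with $|\theta_{yu}|\le6\eta$. Put $\theta=0$ on $R\times C$. In a row $y\in R$, the entries outside $C$ add up to at least $K(1-\eta)-K/4\ge K/2$. So a constant value of $\theta$ on these entries, of absolute value at most $2\eta$, makes the row sum equal to $K$. Correct the columns in $C$ in the same way, using their entries outside $R$.

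After these corrections, a row $y\notin R$ has sum $K+e_y$ with $|e_y|\le K\eta+2\eta|C|H\le3K\eta/2$. Likewise, a column $u\notin C$ has sum $K+e'_u$ with $|e'_u|\le3K\eta/2$. Both $\sum e_y$ and $\sum e'_u$ equal the total excess $e$. The remaining block of ones has $l\ge3K/4$ rows and $l'\ge3K/4$ columns. On this block, put
\[
\theta_{yu}=\frac{e_y}{l'}+\frac{e'_u}{l}-\frac{e}{ll'}.
\]
Then $|\theta_{yu}|\le6\eta$, and all row and column sums of $B$ are $K$.

Finally, $-(1-\theta)\ln(1-\theta)\ge\theta-\theta^2$ for $\theta\le1$, and $\sum\Lambda_{yu}\theta_{yu}=\sum\Lambda_{yu}-K^2=K\sigma$. Hence the exponent in~\eqref{eq:scaling} is at least $\sigma-36\eta^2K(1+\eta)\ge\sigma-42K\eta^2$.
\end{proof}

\subsection{Comparison with random functions}

The next theorem is the main step towards the adaptive lower bounds. We bound the likelihood of a typical transcript from below, as in Patarin's method~\cite{Pat}.

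\begin{theo}\label{th:random}
Let $m=j+k$ with $j\ge m/2$, and assume that $k=0$ or $k\ge(1/4+\eps)j$. Let $q\le K^{1-\eps}$, $\Delta=q^2K^{-3/2}4^{-k}$ and $s\in\F_2$. Consider an adaptive algorithm making at most $q$ queries. Its acceptance probabilities on $(f,f^*+s)$ with $f\sim\cD_{j,k}$, and on two independent uniform functions, differ by at most
\[
2\Delta+2\Delta^2+O(K^{-\eps/2}).
\]
\end{theo}
\begin{proof}
We may assume that the algorithm is deterministic and makes exactly $q$ distinct queries. In the \textit{real} experiment, the answers come from $(f,f^*+s)$. In the \textit{ideal} experiment, they are independent uniform bits, and $A$ is chosen uniformly and independently of them. We compare the two distributions of $A$ together with the answers.

\medskip\noindent\textbf{Step 1. The likelihood is a permanent.}
A \textit{record} for a cell of $f$ is a set $E$ of triples $(x,p,\alpha)$ with distinct $(x,p)$, where $\alpha\in\F_2$ stands for the answer. A record $E'$ for a cell of $g$ consists in the same way of triples $(v,r,\alpha)$. A record is \textit{admissible} if its queries form a scattered set. For a random block $b$, put
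\[
\lambda(y,u;E,E')=2^{|E|+|E'|}\Pr\left[\begin{array}{ll}b(p)=\alpha+x\cdot u&\text{for all }(x,p,\alpha)\in E,\\ b^*(r)=\alpha+s+v\cdot y&\text{for all }(v,r,\alpha)\in E'\end{array}\right].
\]
We have $\lambda(y,u;\varnothing,\varnothing)=1$, and $0\le\lambda\le H:=4^L$ on admissible records. Moreover, adding a new query with a uniform answer to one of the records preserves the mean of $\lambda$.

Fix $A$ and a string of $q$ answers. They determine the queries, and thus the records $E_y$ and $E'_u$ of all cells. Put $\Lambda_{yu}=\lambda(y,u;E_y,E'_u)$. By Definition~\ref{def:D}, formula~\eqref{eq:dual} and the independence of the blocks, the real probability of this string, given $A$, is
\begin{equation}\label{eq:likelihood}
2^{-q}\,\E_\pi\prod_y\Lambda_{y,\pi(y)}=2^{-q}\,\frac{\per\Lambda}{K!}.
\end{equation}
Its ideal probability is $2^{-q}$.

\medskip\noindent\textbf{Step 2. A single cell.}
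Put $\eta=K^{-1/2-\eps/4}$. For an admissible record $E$, expanding the indicator in the definition of $\lambda$ gives
\[
\frac1K\sum_u\lambda(y,u;E,\varnothing)=\sum_{S\subseteq E}\E_{u,b}(-1)^{\sum_{(x,p,\alpha)\in S}(\alpha+x\cdot u+b(p))}.
\]
The empty set contributes $1$. Let $S\ne\varnothing$. If every $p$ occurs in $S$ an even number of times, then $S$ is a union of disjoint pairs of twins. By admissibility it is a single pair, so the sum of its vectors $x$ is non-zero and the average over $u$ vanishes. Otherwise, Lemma~\ref{lem:bias} applies to the set of those $p$ that occur an odd number of times. It shows that the term is $0$ if $k=0$, and is $O(4^{-k})=O(K^{-1/2-2\eps})$ if $k>0$. Thus, for large $n$,
\begin{equation}\label{eq:start}
\Bigl|\frac1K\sum_u\lambda(y,u;E,\varnothing)-1\Bigr|\le\frac\eta2 .
\end{equation}
Since $b^*$ is also a random block, the same bound holds for the average of $\lambda(y,u;\varnothing,E')$ over $y$.

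\medskip\noindent\textbf{Step 3. Row and column sums.}
We now work in the ideal experiment. There the queries are independent of $A$. By Lemma~\ref{lem:scattered}, both sets of queries are scattered, except with probability $2(K^{-\eps}+\Delta+\Delta^2)$.

Fix $A$, and stop the algorithm just before a query that would destroy this property. For every cell $y$ and every admissible record $E$, whether or not it occurs in the run, define
\[
\rho(y,E)=\frac1K\sum_u\lambda(y,u;E,E'_u)-1,
\]
where $E'_u$ are the current records. Define $\rho'(u,E')$ symmetrically. By Step~1, these quantities are martingales in time, with increments at most $H/K$ in absolute value. By~\eqref{eq:start}, they start in $[-\eta/2,\eta/2]$. By Azuma's maximal inequality, a given one of them ever leaves $[-\eta,\eta]$ with probability at most
\[
2\exp\Bigl(-\frac{\eta^2K^2}{8qH^2}\Bigr)\le2\exp\Bigl(-\frac{K^{\eps/2}}{8H^2}\Bigr).
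\]
There are $2^{O(n)}$ such martingales, and $K\ge2^{n/4}$. Hence all of them stay in $[-\eta,\eta]$, except with probability $O(K^{-\eps})$. We also stop as soon as one of them leaves this interval.

\medskip\noindent\textbf{Step 4. The total sum.}
The quantity $\sigma=K^{-1}\sum_{y,u}(\Lambda_{yu}-1)$, computed from the current records, is a martingale starting at $0$. A query to $f$ that changes the record of the cell $y$ from $E$ to $E^+$ changes $\sigma$ by $\rho(y,E^+)-\rho(y,E)$. Before stopping, this has absolute value at most $2\eta$. The same holds for queries to $g$. So the final value satisfies $\E\sigma^2\le4q\eta^2\le4K^{-3\eps/2}$, and $|\sigma|\le K^{-\eps/2}$ except with probability $4K^{-\eps/2}$.

\medskip\noindent\textbf{Step 5. Conclusion.}
Call an outcome of the ideal experiment \textit{good} if none of the exceptional events of Steps~3 and~4 occurs. The remaining outcomes have probability at most $2\Delta+2\Delta^2+O(K^{-\eps/2})$. For a good outcome, the row and column sums of $\Lambda$ are $K(1+\rho(y,E_y))$ and $K(1+\rho'(u,E'_u))$. Let $R$ and $C$ be the sets of cells with a non-empty record. Their sizes are at most $q\le K/(4H)$ for large $n$. Lemma~\ref{lem:per} gives
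\[
\per\Lambda/K!\ge\exp(-43K^{-\eps/2}).
\]
By~\eqref{eq:likelihood}, every good outcome has real probability at least $1-43K^{-\eps/2}$ times its ideal probability. The total variation distance is therefore at most $43K^{-\eps/2}$ plus the ideal probability of the remaining outcomes.
\end{proof}

\section{Adaptive lower bounds inside and outside $\cM^\#$}\label{sec:lower}

In this section, we apply Theorem~\ref{th:random} with two choices of $k$. If its bound is smaller than $1/6$, then the acceptance probabilities for $s=0$ and $s=1$ differ by less than $1/3$, so the algorithm does not solve extremal Forrelation.

\subsection{Concatenating pieces that share an $\M$-subspace of dimension $n/2$}

For $k=0$, the lower bound matches the algorithms of Section~\ref{sec:alg}.

\begin{theo}\label{th:MM}
Each of the following problems requires $\Omega(2^{3n/8})$ queries and can be solved with $O(n^22^{3n/8})$ queries:
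\begin{enumerate}[1.]
\item extremal Forrelation under the promise $f\in\cM^\#$;
\item $\gamma$-testing $\cM^\#$, for any fixed $0<\gamma<1/2$.
\end{enumerate}
\end{theo}
\begin{proof}
The upper bounds are Theorem~\ref{th:upper}. For the lower bounds, take $j=m$, $k=0$, $\eps=1/4$ and $q\le2^{3n/8}/10$. Then $\Delta\le1/100$, and the bound of Theorem~\ref{th:random} is below $0.03$ for large $n$. Since $\cD_{m,0}$ is supported on $\cM^\#$, the first claim follows.

The class $\cM^\#$ has $2^{O(n2^{n/2})}$ elements. By Hoeffding's inequality and the union bound, a uniform function has distance at least $\gamma$ from all of them with probability $1-o(1)$. A tester would thus distinguish $\cD_{m,0}$ from a uniform function with advantage $1/3-o(1)$, which proves the second claim.
\end{proof}

\subsection{Concatenating pieces with independent $\M$-subspaces}

Taking $k>0$ reduces the number of cells, but it also makes twins rarer. Balancing the two effects gives our strongest adaptive bound.

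\begin{theo}\label{th:main}
For every $\eps'>0$, extremal Forrelation requires $\Omega(2^{(2/5-\eps')n})$ adaptive queries. More precisely, there is a distribution on bent functions $f$ such that, for each $s$, algorithms making $2^{(2/5-\eps')n}$ queries distinguish $(f,f^*+s)$ from two independent uniform functions with advantage only $2^{-\Omega(n)}$.
\end{theo}
\begin{proof}
Choose $0<\eps\le1/4$ with $(1-\eps)/(5/2+2\eps)>2/5-\eps'$. Put $j=\lfloor m/(5/4+\eps)\rfloor$ and $k=m-j$. Then $k\ge(1/4+\eps)j$. For large $n$ we also have $j\ge m/2$ and $q:=\lfloor K^{1-\eps}\rfloor\ge2^{(2/5-\eps')n}$. Moreover,
\[
\Delta\le K^{2-2\eps}\cdot K^{-3/2}\cdot K^{-1/2-2\eps}=K^{-4\eps}.
\]
By Theorem~\ref{th:random}, the advantage on $\cD_{j,k}$ is $O(K^{-\eps/2})$.
\end{proof}

\begin{cor}
For every $\eps'>0$, a $\frac1{10}$-tester for the class of all bent functions needs $\Omega(2^{(2/5-\eps')n})$ queries.
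\end{cor}
\begin{proof}
Bent functions have algebraic degree at most $m$~\cite{Rot}, so there are at most $2^{(1/2+o(1))2^n}$ of them. A ball of radius $1/10$ contains at most $2^{0.47\cdot2^n}$ functions. Hence a uniform function has distance at least $1/10$ from every bent function with probability $1-o(1)$, and Theorem~\ref{th:main} applies.
\end{proof}

\begin{rem}
The independence of the $\M$-subspaces of the blocks cannot be dropped. If all blocks $b_y$ shared an $\M$-subspace $U$ of dimension $k$, then $\F_2^j\times\{0\}\times U$ would be an $\M$-subspace of $F$ of dimension $m$. By Theorem~\ref{th:upper}, $O(n^22^{3n/8})$ queries would then suffice. Thus the non-sharing principle of~\cite{PPKZ} is what raises the exponent from $3/8$ to $2/5$.
\end{rem}

\section{Non-adaptive algorithms}\label{sec:nonadaptive}

The algorithm of Theorem~\ref{th:upper} first finds an $\M$-subspace and then queries inside one of its cosets. In this section, we show that without this second stage even $\cM^\#$ is as hard as possible. We take $f\sim\cD_{m,0}$, so that $K=2^m$ and
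\[
F(x,y)=x\cdot\pi(y)+h(y),\qquad F^*(u,v)=v\cdot\pi^{-1}(u)+h(\pi^{-1}(u)),
\]
with $\pi$ and $h$ uniform. We begin with a character sum estimate. It uses the sieve for distinct coordinates, as in~\cite{LW}; related estimates for random bijections appear in~\cite{EMM}.

\begin{lemma}\label{lem:injection}
Let $1\le d\le K/4$ and $0\le t\le d$. Let $\Omega\subseteq\F_2^m$ with $|\Omega|\ge K-d$, and let $\xi_1,\dots,\xi_t\in\F_2^m$ be non-zero. If $(\omega_1,\dots,\omega_t)$ is a uniform tuple of distinct elements of $\Omega$, then
\[
\bigl|\E(-1)^{\xi_1\cdot\omega_1+\dots+\xi_t\cdot\omega_t}\bigr|\le2^te^{2d}(d/K)^{t/2}.
\]
\end{lemma}
\begin{proof}
The signs of the permutations that fix a tuple add up to $1$ if its entries are distinct, and to $0$ otherwise. So the character sum over all tuples of distinct elements equals
\[
\sum_{\tau\in S_t}\sgn(\tau)\prod_{\text{cycles }I\text{ of }\tau}\ \sum_{\omega\in\Omega}(-1)^{\sum_{i\in I}\xi_i\cdot\omega}.
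\]
The inner sum has absolute value at most $d$ for a fixed point, and at most $K$ for a longer cycle. Put $\theta=\sqrt{d/K}\le1/2$. By the exponential formula, the absolute value of the whole sum is at most
\[
t!\,\theta^{-t}\exp\Bigl(d\theta+K\sum_{i\ge2}\frac{\theta^i}{i}\Bigr)\le d^t\theta^{-t}\exp(d\theta+K\theta^2)\le(dK)^{t/2}e^{2d}.
\]
The number of tuples is at least $(K-2d)^t\ge(K/2)^t$.
\end{proof}

\begin{prop}\label{prop:fourier}
Fix $A$ and $s$. Let $S$ be a set of queries to $f$ and to $g=f^*+s$ that occupies exactly $d$ cells, where $1\le d\le K/4$. Assume that the queries in each cell are affinely independent, and let $\Sigma_S\in\F_2$ be the sum of the answers. Then
\[
\bigl(\E_{\pi,h}(-1)^{\Sigma_S}\bigr)^2\le(4e^9d/K)^d.
\]
\end{prop}
\begin{proof}
Let $Y$ and $U$ be the sets of occupied cells of $f$ and of $g$, so that $|Y|+|U|=d$. Let $n_y$ be the number of queries in the cell $y$, and let $\xi_y$ be the sum of their vectors $x$. Define $n'_u$ and $\zeta_u$ in the same way for $g$. Up to a constant,
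\[
\Sigma_S=\sum_{y\in Y}\xi_y\cdot\pi(y)+\sum_{u\in U}\zeta_u\cdot\pi^{-1}(u)+\sum_y(n_y+n'_{\pi(y)})h(y).
\]
By affine independence, $\xi_y\ne0$ if $y\in Y$ and $n_y$ is even. The same holds for $\zeta_u$.

Condition on the partial matching $\{(y,\pi(y)):y\in Y,\ \pi(y)\in U\}$. There are at most $d^{2i}/i!$ possible matchings of size $i$, and each has probability at most $(2/K)^i$. The average of $(-1)^{\sum_y(n_y+n'_{\pi(y)})h(y)}$ over $h$ is $0$ or $1$, and depends only on this matching. It can be $1$ only if every unmatched cell of $Y$ and of $U$ holds an even number of queries.

Given the matching, $\pi$ maps the unmatched cells of $Y$ by a uniform injection into the complement of $U$. Likewise, $\pi^{-1}$ maps the unmatched cells of $U$ by a uniform injection into the complement of $Y$. The two injections are independent, since every pair of them extends to the same number of permutations. They involve $d-2i$ cells in total. Applying Lemma~\ref{lem:injection} to both, we obtain
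\[
\bigl|\E(-1)^{\Sigma_S}\bigr|\le\sum_{0\le i\le d/2}\frac{d^{2i}}{i!}\Bigl(\frac2K\Bigr)^i2^{d-2i}e^{4d}\Bigl(\frac dK\Bigr)^{d/2-i}
\le2^de^{4d}\Bigl(\frac dK\Bigr)^{d/2}e^{d/2}.
\]
Squaring gives the claim.
\end{proof}

\begin{theo}\label{th:nonadaptive}
The non-adaptive query complexity of extremal Forrelation is $\Theta(2^{n/2})$. The lower bound holds already for $f\in\cM^\#$.
\end{theo}
\begin{proof}
The upper bound is known~\cite{AA,BGGS}, and in the extremal case it has a short proof. Choose $z_1,\dots,z_q,w_1,\dots,w_q$ uniformly and independently, and add up the $q^2$ terms $(-1)^{f(z_i)+g(w_l)+z_i\cdot w_l}$. The mean of a term, given either of its two points, is $(-1)^s2^{-m}$. So the terms are pairwise uncorrelated, and the sum has variance at most $q^2$. By Chebyshev's inequality, its sign is $(-1)^s$ with probability at least $3/4$ when $q=2^{m+1}$.

For the lower bound, fix a deterministic non-adaptive algorithm making at most $q=\beta K$ queries, where $0<\beta\le1/8$ is a small constant. Given $A$, choose in each cell an affine basis of the queries lying in it. Both $f$ and $g$ are affine on cells. Hence the output is a function of $A$ and of the answers to the basis queries, and this function does not depend on $s$.

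Let $X$ be the number of non-empty subsets of these bases, summed over all cells of $f$ and of $g$. Each such subset is an affinely independent set of queries lying in one cell. By~\eqref{eq:GL},
\[
\E X\le2\sum_{i\ge1}\frac{q^i}{i!\,K^{i-1}}=2K(e^\beta-1)\le4\beta K.
\]
So $X\le\sqrt\beta K$, except with probability $4\sqrt\beta$.

Fix such an $A$. A set $S$ of basis queries occupies at most $q\le K/4$ cells, and at most $X^d/d!$ such sets occupy exactly $d$ cells. For $\beta$ small enough, Proposition~\ref{prop:fourier} and $d!\ge(d/e)^d$ give
\[
\sum_{S\ne\varnothing}\bigl(\E(-1)^{\Sigma_S}\bigr)^2\le\sum_{d\ge1}\bigl(4e^{10}\sqrt\beta\bigr)^d=O(\sqrt\beta).
\]
By Parseval's identity and the Cauchy-Schwarz inequality, the answers to the basis queries are within total variation distance $O(\beta^{1/4})$ of uniform bits. This holds for both values of $s$. Therefore the acceptance probabilities for $s=0$ and $s=1$ differ by $O(\beta^{1/4})$. The same bound follows for randomized algorithms by averaging, and it is below $1/3$ when $\beta$ is small.
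\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

We have determined, up to a factor $O(n^2)$, the number of queries needed to recognize the class $\cM^\#$ and to solve extremal Forrelation on it. We have also proved the conjecture of Girish and Servedio for non-adaptive algorithms. For adaptive algorithms the hardest instances lie outside $\cM^\#$, and concatenations of pieces with independent $\M$-subspaces give the exponent $2/5$. The following questions remain.
\begin{itemize}
\item[1)] Is the adaptive exponent of extremal Forrelation equal to $1/2$? Our proof needs the number of queries to stay below the number of cells, and it needs blocks with bias below $K^{-1/2}$. These two requirements meet at $2/5$. A natural next step is to allow many queries per cell, with blocks taken from the partial spread class.
\item[2)] Can the factor $n^2$ in Theorem~\ref{th:MM}, or the loss $\eps'$ in Theorem~\ref{th:main}, be removed?
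\item[3)] The algorithm of Proposition~\ref{prop:list} runs through all subspaces of dimension $n/2$. Can membership in $\cM^\#$ be tested with running time, and not only query complexity, close to $2^{3n/8}$?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Aar} S.~Aaronson, BQP and the polynomial hierarchy, \emph{Proc. STOC 2010}, 141--150.
\bibitem{AA} S.~Aaronson and A.~Ambainis, Forrelation: a problem that optimally separates quantum from classical computing, \emph{SIAM J. Comput.} 47 (2018), 982--1038.
\bibitem{BS} N.~Bansal and M.~Sinha, $k$-Forrelation optimally separates quantum and classical query complexity, \emph{Proc. STOC 2021}.
\bibitem{BCW} J.~N.~de Beaudrap, R.~Cleve and J.~Watrous, Sharp quantum versus classical query complexity separations, \emph{Algorithmica} 34 (2002), 449--461.
\bibitem{BLR} M.~Blum, M.~Luby and R.~Rubinfeld, Self-testing/correcting with applications to numerical problems, \emph{J. Comput. System Sci.} 47 (1993), 549--595.
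\bibitem{BGGS} S.~Bravyi, D.~Gosset, D.~Grier and L.~Schaeffer, Classical algorithms for Forrelation, arXiv:2102.06963.
\bibitem{CCM} C.~L.~Canonne, K.~Chen and J.~Mestre, The quantumly fast and the classically Forrious, arXiv:2602.07503.
\bibitem{Car04} C.~Carlet, On the confusion and diffusion properties of Maiorana-McFarland's and extended Maiorana-McFarland's functions, \emph{J. Complexity} 20 (2004), 182--204.
\bibitem{Dillon} J.~F.~Dillon, \emph{Elementary Hadamard difference sets}, Ph.D. thesis, University of Maryland, 1974.
\bibitem{EMM} S.~Eberhard, F.~Manners and R.~Mrazovi\'c, Additive triples of bijections, or the toroidal semiqueens problem, \emph{J. Eur. Math. Soc.} 21 (2019), 441--463.
\bibitem{Ego} G.~P.~Egorychev, The solution of van der Waerden's problem for permanents, \emph{Adv. Math.} 42 (1981), 299--305.
\bibitem{Fal} D.~I.~Falikman, Proof of the van der Waerden conjecture on the permanent of a doubly stochastic matrix, \emph{Mat. Zametki} 29 (1981), 931--938.
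\bibitem{GS} U.~Girish and R.~Servedio, Forrelation is extremally hard, \emph{Proc. ITCS 2026}.
\bibitem{GWX} E.~Grigorescu, K.~Wimmer and N.~Xie, Tight lower bounds for testing linear isomorphism, \emph{Proc. APPROX-RANDOM 2013}, 559--574.
\bibitem{LW} J.~Li and D.~Wan, A new sieve for distinct coordinate counting, \emph{Sci. China Math.} 53 (2010), 2351--2362.
\bibitem{LSW} N.~Linial, A.~Samorodnitsky and A.~Wigderson, A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents, \emph{Combinatorica} 20 (2000), 545--568.
\bibitem{McF} R.~L.~McFarland, A family of difference sets in non-cyclic groups, \emph{J. Combin. Theory Ser. A} 15 (1973), 1--10.
\bibitem{PPKZ} E.~Pasalic, A.~Polujan, S.~Kudin and F.~Zhang, Design and analysis of bent functions using $\M$-subspaces, \emph{IEEE Trans. Inform. Theory} 70 (2024).
\bibitem{Pat} J.~Patarin, The ``coefficients H'' technique, \emph{Proc. SAC 2008}, 328--345.
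\bibitem{PP} A.~Polujan and A.~Pott, Cubic bent functions outside the completed Maiorana-McFarland class, \emph{Des. Codes Cryptogr.} 88 (2020), 1701--1722.
\bibitem{Rot} O.~S.~Rothaus, On ``bent'' functions, \emph{J. Combin. Theory Ser. A} 20 (1976), 300--305.
\bibitem{Sin} R.~Sinkhorn, A relationship between arbitrary positive matrices and doubly stochastic matrices, \emph{Ann. Math. Statist.} 35 (1964), 876--879.
\end{thebibliography}

\end{document}
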